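\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eb}{\partial_e}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A classification of dimension groups of arbitrary rank by their ideals and positive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
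We characterize Riesz interpolation in an arbitrary unperforated ordered abelian group by six independent conditions on its ideals and on the positive functionals of its principal ideals.
This extends Maloney and Tikuisis's classification in finite rank to all dimension groups and all ordered vector spaces with interpolation, with no restriction on the rank, the ideal lattice or the state spaces.
We also settle their question about recognizing a dimension group $G$ from $G\otimes\Q$.
A test on simple subquotients works under the descending chain condition on ideals and fails under the ascending one.
In general, even a test on all prime quotients fails.
\end{abstract}

\section{Introduction}

Dimension groups link the theory of ordered groups with convexity and with operator algebras.
They are the inductive limits of the groups $(\Z^r,\N^r)$ \cite[Theorem 2.2]{EHS}, and the countable ones, together with a scale, classify AF algebras \cite{Elliott}.
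The positive cone of such a group is most often given by means of ideals and functionals, and it is a basic problem to read off from these data whether Riesz interpolation holds.

For simple groups the answer is classical.
A noncyclic simple unperforated group is a dimension group exactly when its states form a Choquet simplex and it has dense image in the continuous affine functions on that simplex; see \cite{EHS,EffrosShen} and \cite[Chapter 14]{Goodearl}.
For non-simple groups, necessary conditions were found by Fuchs \cite{Fuchs} and by Goodearl and Handelman \cite{GH}.
Maloney and Tikuisis \cite{MT} gave necessary and sufficient conditions for suitably ordered subgroups of $\R^n$, which have finitely many ideals and finitely many extreme states on each.
They deduced a classification in finite rank, and asked whether two of its consequences hold for general dimension groups \cite[Question 6.5]{MT}.
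Inductive limit descriptions of ordered vector spaces with interpolation were subsequently given by Handelman \cite{HandelmanReal} and Tikuisis \cite{Tikuisis}.
Moodie and Robert \cite{MR} determined which cones arise as the $[0,\infty]$-valued functionals of \emph{some} dimension group, which does not decide whether a given group has interpolation.
The gap between interpolation in $G$ and in $G\otimes\Q$ appears, for simple groups, in work of Lin and Niu \cite[Section 5]{LinNiu}.

Here we remove all finiteness hypotheses from the criterion of \cite{MT}.
Our main result, Theorem \ref{Main}, gives six conditions that together are equivalent to interpolation in any unperforated ordered group.
Their necessity is essentially known; the new assertion is that they suffice, and none of them can be dropped.
With Theorem \ref{Rep}, this yields a description and classification of all dimension groups (Corollaries \ref{Class} and \ref{Full}).
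As in \cite{MT}, the underlying abelian group is part of the data, and it is the possible orders on it that are described.
Corollary \ref{Qtensor}, Theorem \ref{Local} and the examples after it settle the part of their question that concerns $G\otimes\Q$.
The other part, on embeddings in real vector spaces, has an easy positive answer, which is included in Corollary \ref{Full}.

Three of the six conditions govern $G\otimes\Q$.
They say that the ideals form a distributive lattice, that positive functionals can be glued, and that the state spaces are simplices which fit together under restriction.
The other three concern integer-valued functionals, and here something happens that is invisible in finite rank.
Consider the eventually constant integer sequences $(x_n)$ whose limit is $\sum_{n\geq1}2^{-n}x_n$, ordered pointwise.
This group has interpolation after tensoring with $\Q$, and its quotient by any nonzero ideal is some $(\Z^r,\N^r)$.
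Yet it is not a dimension group: the limit is an integer-valued functional that does not come from finitely many cyclic quotients.
Once such functionals are excluded, a compactness argument lets us round a rational interpolant at infinitely many cyclic quotients at once.

Section \ref{Prelim} fixes notation and lists the results that we quote.
Section \ref{Reps} describes positive cones by systems of functionals, and Section \ref{Conditions} proves the criterion.
Sections \ref{Vspaces} and \ref{Dgroups} draw the consequences for vector spaces and for groups, respectively.
References to \cite{MT} follow its arXiv version.

\section{Preliminaries}\label{Prelim}

An \textbf{ordered group} is a directed partially ordered abelian group $G$.
It is \textbf{unperforated} if $ng\geq0$ with $n\geq1$ implies $g\geq0$.
For nonempty finite sets $A,B$, write $A\leq B$ if $a\leq b$ for all $a\in A$, $b\in B$; an \textbf{interpolant} is then an element $z$ with $A\leq \{z\}\leq B$.
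The group has \textbf{interpolation} if an interpolant always exists, for which it is enough to treat $A=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$.
A \textbf{dimension group} is an unperforated ordered group with interpolation.

An \textbf{ideal} is a convex directed subgroup.
The ideal $\gen{u}$ generated by $u\in G^+$ is called \textbf{principal}, and $u$ is an \textbf{order unit} for it.
Every ideal is a directed union of principal ideals.
We write $x\leq y \bmod I$ if $x\leq y+m$ for some $m\in I^+$, and we speak of interpolants mod $I$ accordingly.

For a principal ideal $I=\gen u$, let $I^*$ be the cone of positive homomorphisms $I\to\R$.
It carries the topology of pointwise convergence, and the order in which $s\leq t$ means $t-s\in I^*$.
The \textbf{states} form the compact convex set $S(I,u)=\{t\in I^*:t(u)=1\}$.
Let $\Aff(I)$ be the space of continuous affine functions on $S(I,u)$, with the supremum norm.
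We extend these functions homogeneously to $I^*$, so that $\Aff(I)$ does not depend on $u$ up to equivalence of norms.
For $x\in I$ put $\hat x(t)=t(x)$.

If $G$ is unperforated, we regard it as an ordered subgroup of $V=G\otimes\Q$.
Every ideal $I$ of $G$ is pure (that is, $G/I$ is torsion-free), and $G/I$ is unperforated.
The map $I\mapsto\Q I$ is a bijection onto the ideals of $V$, which preserves principal ideals and their positive functionals.
Inequalities mod $I$ and mod $\Q I$ mean the same thing.

\begin{prop}\label{States}
Let $I\neq0$ be an unperforated ordered group with order unit $u$.
\begin{enumerate}
\item[(i)] \cite[Theorem 1.4]{EHS} $S(I,u)$ is nonempty, and $x\in I$ is an order unit if and only if $\hat x>0$ on $S(I,u)$.
\item[(ii)] \cite[Chapter 7]{Goodearl} $\{\hat x:x\in\Q I\}$ is dense in $\Aff(I)$.
\item[(iii)] \cite{Edwards} Suppose that $I^*$ is a lattice, i.e.\ that $S(I,u)$ is a Choquet simplex.
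If $\alpha\leq\beta$ are real functions on $S(I,u)$, with $\alpha$ convex and upper semicontinuous and $\beta$ concave and lower semicontinuous, then $\alpha\leq h\leq\beta$ for some $h\in\Aff(I)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{Known}
Let $G$ be a dimension group.
\begin{enumerate}
\item[(i)] \cite[Theorem 5.6, Proposition 5.8]{Fuchs} The ideals form a distributive lattice under $+$ and $\cap$, and $(I+J)^+=I^++J^+$.
\item[(ii)] \cite[Chapters 2 and 3]{Goodearl} The ideals and quotients of $G$ are dimension groups, and so is $G\otimes\Q$.
For principal $I$, the cone $I^*$ is a lattice, with
\[ (t\wedge t')(x)=\inf\{t(y)+t'(x-y):0\leq y\leq x\}\qquad(x\in I^+). \]
\item[(iii)] \cite[Theorem 4.8]{GH}, \cite[Chapter 13]{Goodearl} Let $I$ be principal and $f\in\Aff(I)$.
If $f(s)\in s(I)$ for every extreme state $s$ with cyclic image, then $f$ lies in the closure of $\{\hat g:g\in I\}$.
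\end{enumerate}
\end{prop}

We use the \textbf{Chinese remainder theorem} in the following form.
If $H_1,\dots,H_n$ belong to a distributive lattice of subgroups and $c_k-c_l\in H_k+H_l$ for all $k,l$, then some $c$ satisfies $c-c_l\in H_l$ for all $l$.
This follows by induction from $\bigcap_{l<n}(H_l+H_n)=(\bigcap_{l<n}H_l)+H_n$.

\begin{lemma}\label{Basic}
Let $H$ be an ordered group with interpolation, and $I,J$ ideals of $H$.
\begin{enumerate}
\item[(i)] If $x\geq0$ mod $I$ and mod $J$, then $x\geq0$ mod $I\cap J$.
\item[(ii)] If $A\leq B$ and $z$ is an interpolant mod $I$, then $z+I$ contains an interpolant.
\item[(iii)] Let $I=\gen u$, $s\in I^*$ and $x\in H^+$.
The set $\{y\in I:0\leq y\leq x\}$ is upward directed, and
\[ \bar s(x):=\sup\{s(y):y\in I,\ 0\leq y\leq x\}\in[0,\infty] \]
is additive in $x$.
Moreover, $s$ has a positive extension to $\gen{u+x}$ if and only if $\bar s(x)<\infty$, and then $\bar s$ defines the least one.
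\end{enumerate}
\end{lemma}

\begin{proof}
For (i), interpolate $\{0,-x\}\leq\{m,m'\}$ with suitable $m\in I^+$, $m'\in J^+$.
For (ii), interpolate $A\cup\{z-m\}\leq B\cup\{z+m\}$ with $m\in I^+$ large.
In (iii), directedness comes from interpolating $\{y,y'\}\leq\{x,y+y'\}$, and additivity from Riesz decomposition.
Finally, $\bar s=s$ on $I^+$, and every positive extension of $s$ dominates $\bar s$.
\end{proof}

\section{Representation using functionals}\label{Reps}

Theorem \ref{Rep} below plays the role of \cite[Theorem 3.2]{MT}.
In place of one finite list of coordinates, we keep a cone of functionals on each principal ideal.

\begin{defn}
A \textbf{standard system} $(G,\cS,(C_S)_{S\in\cS})$ consists of an abelian group $G$, a family $\cS$ of subgroups, and convex cones $0\in C_S\subseteq\Hom(S,\R)$, such that:
\begin{enumerate}
\item[(i)] $\cS$ contains $0$, is closed under sums and has union $G$, and $G/S$ is torsion-free for each $S\in\cS$;
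\item[(ii)] each $S\in\cS$ has an element $u$ such that $t(u)>0$ for all nonzero $t\in C_S$ and $\{t\in C_S:t(u)=1\}$ is compact;
\item[(iii)] for $S\subsetneq T$ in $\cS$, restriction maps $C_T$ into $C_S$, and it sends some nonzero element to $0$.
\end{enumerate}
Its \textbf{positive cone} is
\[ G^+=\bigcup_{S\in\cS}U_S,\qquad U_S=\{g\in S:t(g)>0\text{ for all nonzero }t\in C_S\}. \]
\end{defn}

\begin{thm}\label{Rep}
The positive cone of a standard system makes $G$ an unperforated ordered group, whose principal ideals are the members of $\cS$, with $S^*=C_S$.
Conversely, every unperforated ordered group in which sums of principal ideals are ideals comes from exactly one standard system.
In particular, every dimension group does.
\end{thm}

\begin{proof}
A nonzero element of $C_{S+T}$ is nonzero on $S$ or on $T$, so $U_S+U_T\subseteq U_{S+T}$.
As $0\in U_S$ only for $S=0$, the set $G^+$ is a strict cone.
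It is unperforated by purity.
Next,
\begin{equation}\label{Support}
U_T\cap S\neq\varnothing\quad\Longrightarrow\quad T\subseteq S.
\end{equation}
Otherwise some nonzero $t\in C_{S+T}$ vanishes on $S$, hence at a point of $U_T$, hence on $T$, which is absurd.

If $0\leq g\leq h\in S$, with $g\in U_T$ and $h-g\in U_{T'}$, then $h\in U_{T+T'}$, so $g\in S$ by \eqref{Support}.
Thus $S$ is convex.
For $u\in U_S$ and $g\in S$, compactness gives $nu\pm g\in U_S$ for large $n$.
So $S=\gen u$, the group $G$ is directed, and $\cS$ is the set of principal ideals.

By \eqref{Support}, $C_S\subseteq S^*$.
Suppose that a state $t\in S(S,u)$ lies outside the compact convex set $\Delta=C_S\cap S(S,u)$.
The Hahn--Banach theorem gives $x\in S\otimes\R$ with $t(x)<\min_\Delta\hat x$.
Subtracting a multiple of $u$, approximating the coefficients by rationals and clearing denominators, we get $g\in U_S$ with $t(g)<0$.
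This contradiction shows that $C_S=S^*$.

For the converse we are forced to let $\cS$ be the set of principal ideals and $C_S=S^*$.
If $S\subsetneq T$ then $T/S$ has a state, so these data form a standard system.
Its cone is $G^+$, by Proposition \ref{States} (i).
\end{proof}

\section{Necessary and sufficient conditions for interpolation}\label{Conditions}

\begin{defn}
A functional $s\in I^*$ on a principal ideal is \textbf{elementary} if $s(I)=\Z$ and $\ker s$ is an ideal.
The set of elementary functionals on $I$ is denoted $E(I)$.
\end{defn}

These are the quotient maps of $I$ onto $(\Z,\N)$.
We can now state the criterion.

\begin{thm}\label{Main}
An unperforated ordered group $G$ has Riesz interpolation if and only if it satisfies the following conditions, in which $I$ and $J$ range over its principal ideals.
\begin{enumerate}
\item[(i)] The ideals of $G$ form a distributive lattice under $+$ and $\cap$.
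\item[(ii)] A homomorphism $I+J\to\R$ that is positive on $I$ and on $J$ is positive.
\item[(iii)] $J^*$ is a lattice. For $I\subseteq J$, the restriction map $J^*\to I^*$ preserves infima of pairs, and its image is downward closed in $I^*$.
\item[(iv)] Every integer-valued element of $I^*$ is a finite sum of elementary functionals.
\item[(v)] For $I\subseteq J$, if $s\in E(I)$ has an extension in $J^*$, then it has one in $E(J)$.
\item[(vi)] Every $f\in\Aff(I)$ that is integer-valued on $E(I)$ lies in the closure of $\{\hat g:g\in I\}$.
\end{enumerate}
\end{thm}

The ideals of a standard system are the directed unions of members of $\cS$.
So all six conditions can be read directly from $\cS$ and the cones $C_S$.

\begin{proof}[Proof of necessity]
Conditions (i) and (ii) follow from Proposition \ref{Known} (i).
The formula for $t\wedge t'$ at a point of $I^+$ involves only elements of $I$, so restriction preserves infima.
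If $s\in I^*$ and $s\leq t|_I$ with $t\in J^*$, then $\bar s\leq t$ on $J^+$, so $s$ extends to $J$.
This proves (iii).

For (iv), let $t\in I^*$ be integer-valued, and let $M$ be the ideal generated by $I^+\cap\ker t$.
On $I/M$ we have $t\geq1$ at all nonzero positive elements, so every positive element is a sum of minimal ones.
By Riesz decomposition the minimal ones are independent, and there are finitely many because there is an order unit.
Thus $I/M\cong(\Z^r,\N^r)$, and $t$ is a sum of coordinate functionals.

In the situation of (v), $\bar s$ defines an integer-valued extension of $s$ to $J$, which by (iv) is a sum of elementary functionals.
Their restrictions to $I$ lie between $0$ and $s$, so they vanish on the ideal $\ker s$ and are nonnegative integer multiples of $s$.
One of them therefore equals $s$.

By (iv), an extreme state with cyclic image is a multiple of an elementary functional.
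So (vi) follows from Proposition \ref{Known} (iii).
\end{proof}

We prove sufficiency first for $V=G\otimes\Q$ and then descend to $G$.
Both stages begin by solving the problem modulo an intersection of ideals.
This idea comes from the proof of \cite[Theorem 4.2]{MT}; it also underlies Fuchs's argument for polynomial rings, presented in the appendix of \cite{HandelmanReal}.

\begin{lemma}\label{CRT}
Let $G$ satisfy (i), let $a_i\leq b_j$ for $i,j\in\{1,2\}$, and put $I_{ij}=\gen{b_j-a_i}$.
There is $c\in G$ with $c-a_i\in I_{ij}$ for all $i,j$.
It is an interpolant modulo each $I_{ij}$.
\end{lemma}

\begin{proof}
Since $0\leq b_j-a_{i'}\leq(b_j-a_i)+(b_{j'}-a_{i'})$, we have
\[ a_i-a_{i'}=(b_j-a_{i'})-(b_j-a_i)\in I_{ij}+I_{i'j'}. \]
The Chinese remainder theorem provides $c$.
Modulo $I_{ij}$ we have $a_{i'}\leq b_j\equiv c\equiv a_i\leq b_{j'}$ for all $i',j'$.
\end{proof}

In the next two lemmas, $V$ is an ordered rational vector space satisfying (i)--(iii), and ideals are ideals of $V$.
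We note the following consequence of (iii), for principal ideals $I\subseteq J$, $s\in I^*$ and $t\in J^*$:
\begin{equation}\label{Interval}
s\leq t|_I\quad\Longrightarrow\quad s=t'|_I\text{ for some }t'\in J^*\text{ with }t'\leq t.
\end{equation}
Indeed, $s$ has an extension $t''\in J^*$, and we take $t'=t\wedge t''$.

\begin{lemma}\label{Meet}
If $x\geq0$ mod $I_1$ and mod $I_2$, then $x\geq0$ mod $I_1\cap I_2$.
\end{lemma}

\begin{proof}
We may assume that $x\neq0$ and that $I_l=\gen{y_l}$ with $x+y_l\geq0$.
The ideals $L_l=\gen{x+2y_l}$ contain $x$, so by (i) there is a principal ideal $J$ with $x\in J\subseteq L_1\cap L_2$.
Then $J+I_l=L_l$.
Put $M=J\cap I_1\cap I_2$.
The states of $J$ that vanish on $M$ form a closed face $\Phi$ of its state space.

We claim that an extreme point $t$ of $\Phi$ vanishes on $J\cap I_1$ or on $J\cap I_2$.
If not, $t$ is nonzero on principal ideals $I_l'\subseteq J\cap I_l$ for $l=1,2$.
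Since $t$ vanishes on $I_1'\cap I_2'$, we can write $t=t_1+t_2$ on $I_1'+I_2'$, where $t_l$ equals $t$ on $I_l'$ and $0$ on the other ideal.
Both $t_l$ are positive by (ii).
By \eqref{Interval} and extremality, $t_1$ is the restriction of a scalar multiple of $t$, which is impossible.

Say that $t$ vanishes on $J\cap I_l$.
Extend it to $L_l$ by declaring it to be $0$ on $I_l$.
The extension is nonzero, and positive by (ii), so $t(x)=t(x+2y_l)>0$.
As this holds for every extreme point of $\Phi$, we have $\hat x>0$ on $\Phi$.

The compact set of states of $J$ at which $\hat x\leq0$ is therefore covered by the open sets $\{\hat m>0\}$, $m\in M^+$.
Taking a large multiple of a finite sum, we find $m\in M^+$ with $\hat x+\hat m>0$ at every state of $J$.
Hence $x+m\geq0$.
\end{proof}

\begin{lemma}\label{Least}
Let $I\subseteq H\subseteq J$ be principal ideals.
If $s\in I^*$ has an extension in $J^*$, then it has a least one $s^J$, and $s^J|_H=s^H$.
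\end{lemma}

\begin{proof}
By compactness, some extension $t$ has the smallest possible value at a given order unit of $J$.
If $t'$ is another extension then so is $t\wedge t'\leq t$, whence $t\wedge t'=t$.
Thus $t=s^J$.
Now $s^H\leq s^J|_H$, so by \eqref{Interval}, $s^H=t'|_H$ for some $t'\leq s^J$.
Since $t'$ extends $s$, it equals $s^J$.
\end{proof}

The next proof represents elements outside an ideal by semicontinuous functions on the states of that ideal, a device from the theory of extensions \cite{HandelmanExt}, \cite[Chapter 17]{Goodearl}.

\begin{prop}\label{Rational}
An ordered rational vector space $V$ satisfying (i)--(iii) has interpolation.
\end{prop}

\begin{proof}
Let $a_i\leq b_j$, and put $R=\bigcap_{i,j}\gen{b_j-a_i}$.
By Lemmas \ref{CRT} and \ref{Meet} there is an interpolant mod $R$, and after a translation it is $0$.
So there is $r\in R^+$ with $x+r\geq0$ for each $x\in\{-a_1,-a_2,b_1,b_2\}$.
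We may assume that $r\neq0$.
Put $I=\gen r$, and fix an integer $d\geq1$ with $r\leq d(b_j-a_i)$ for all $i,j$.

For each of the four elements $x$, let $J_x=\gen{x+2r}$, which contains $I$ and $x$.
Define $\varphi_x:S(I,r)\to[-1,\infty]$ by
\[ \varphi_x(s)=\inf\{t(x):t\in J_x^*,\ t|_I=s\}. \]
If $s$ extends to $J_x$, then the infimum is attained at $s^{J_x}$.
Hence $\{\varphi_x\leq\lambda\}$ is the image under restriction of the compact set
\[ \{t\in J_x^*:t(r)=1,\ t(x+2r)\leq\lambda+2\}, \]
and $\varphi_x$ is lower semicontinuous.
It is also concave: by \eqref{Interval}, an extension of $\lambda s_1+(1-\lambda)s_2$, with $0<\lambda<1$, has the form $\lambda t_1+(1-\lambda)t_2$ where $t_l$ extends $s_l$.

We claim that
\begin{equation}\label{Gap}
\varphi_{b_j}+\varphi_{-a_i}\geq1/d.
\end{equation}
Suppose that both terms are finite at $s$, and write $J=J_{b_j}$ and $J'=J_{-a_i}$.
By (i), $J\cap J'$ is the union of the principal ideals between $I$ and $J\cap J'$.
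On each of these, $s^J$ and $s^{J'}$ agree by Lemma \ref{Least}.
So they have a common extension $t$ to $J+J'$, which is positive by (ii).
The left side of \eqref{Gap} at $s$ is then $t(b_j-a_i)\geq t(r)/d=1/d$.

Put $\alpha=\max\{-\varphi_{-a_1},-\varphi_{-a_2},-2\}$ and $\beta=\min\{\varphi_{b_1},\varphi_{b_2},2\}$.
Then $\beta-\alpha\geq1/d$.
Apply Proposition \ref{States} (iii) to $\alpha+1/(3d)$ and $\beta-1/(3d)$, and then Proposition \ref{States} (ii).
This gives $z\in I$ with $\alpha<\hat z<\beta$.

Let $t\in J_{b_j}^*$ be nonzero.
If $t|_I\neq0$, then $t(b_j-z)>0$ because $\hat z<\varphi_{b_j}$.
If $t|_I=0$, then $t(b_j-z)=t(b_j+2r)>0$.
Hence $b_j-z\geq0$, and likewise $z-a_i\geq0$.
\end{proof}

Conditions (i)--(iii) pass from $G$ to $G\otimes\Q$.
So the next result will complete the proof of Theorem \ref{Main}.

\begin{prop}\label{Integral}
Let $G$ be an unperforated ordered group such that $V=G\otimes\Q$ has interpolation and the sum of any two ideals of $G$ is an ideal.
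If (iv)--(vi) hold, then $G$ has interpolation.
\end{prop}

We assume these hypotheses for the rest of the section.
Ideals are now ideals of $G$, while Lemma \ref{Basic}, including the definition of $\bar s$, is applied in $V$.
Condition (i) holds for $G$, since $I\mapsto\Q I$ preserves sums and intersections.

Fix a nonzero principal ideal $I=\gen u$, and let $s\in E(I)$.
An ideal with $\ker s\subsetneq H\subseteq I$ is pure and of finite index in $I$, so it equals $I$.
In particular, $\ker s+\ker s'=I$ for distinct $s,s'\in E(I)$.
Also, each $y\in\Q I$ is congruent to $(s(y)/s(u))u$ modulo $\Q\ker s$.
So $y\geq0$ mod $\ker s$ exactly when $s(y)\geq0$.

\begin{lemma}\label{Round}
Let $s\in E(I)$.
\begin{enumerate}
\item[(a)] Let $x\in V^+$, and let $J$ be the ideal of $G$ for which $\Q J$ is generated by $u+x$.
If $\bar s(x)<\infty$, then $s$ extends to some $s'\in E(J)$, and $\bar s(x)=s'(x)=s(y)$ for some $y\in\Q I$ with $0\leq y\leq x$.
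\item[(b)] If $a_i,b_j\in G$ have an interpolant in $\Q I$, then some element of $I$ is an interpolant mod $\ker s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{Basic} (iii) and (v) provide $s'$.
We have $J=I+\ker s'$, so $x=y+y'$ with $y\in(\Q I)^+$ and $y'\in(\Q\ker s')^+$.
Then $s(y)\leq\bar s(x)\leq s'(x)=s(y)$.

(b) Let $v\in\Q I$ be an interpolant, and choose $g\in I$ with $s(g)=\lfloor s(v)\rfloor$.
Then $g\leq v\leq b_j$ mod $\ker s$.
Fix $i$ and put $x=v-a_i$.
We seek $y\in\Q I$ with $0\leq y\leq x$ and $s(y)\geq s(v-g)$.
Such a $y$ clearly exists if $\bar s(x)=\infty$.
Otherwise take $s'$ and $y$ from (a).
As $a_i\in G\cap\Q J=J$, the number $s'(a_i)=s(v)-s(y)$ is an integer, and it is at most $s(v)$.
So it is at most $s(g)$, as required.
Now $g-a_i=x-(v-g)\geq y-(v-g)\geq0$ mod $\ker s$.
\end{proof}

To round at many functionals simultaneously, put
\[ T_k=\{t\in I^*:t(I)\subseteq\Z,\ 1\leq t(u)\leq k\}. \]
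This is a compact space, on which $\hat y$ is locally constant for each $y\in\Q I$.
Call $Y\subseteq T_k$ \textbf{admissible} if it is closed and each of its members is a sum of members of $Y\cap E(I)$.
By (iv), $T_k$ is admissible.
Let $N(Y)$ be the largest ideal in $I$ on which all members of $Y$ vanish; it is generated by the elements of $I^+$ at which they all vanish.

\begin{lemma}\label{Patch}
Let $Y\subseteq T_k$ be admissible.
\begin{enumerate}
\item[(a)] Let $L$ be an ideal and $x\in V$.
If $x\geq0$ mod $L+I$, and mod $L+\ker s$ for every $s\in Y\cap E(I)$, then $x\geq0$ mod $L+N(Y)$.
\item[(b)] If $Y'\subseteq T_k$ is admissible and disjoint from $Y$, then $N(Y)+N(Y')=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y$ is empty then $N(Y)=I$ and there is nothing to prove.
Write $t\in Y$ as $s_1+\dots+s_p$ with $s_l\in Y\cap E(I)$.
By Lemma \ref{Basic} (i) and distributivity, $x\geq0$ mod $L+\bigcap_l\ker s_l$.
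So $x\geq0$ mod $L+\gen{m_t}$ for some $m_t\in I^+$ with $t(m_t)=0$.
The open sets $\{t'\in Y:t'(m_t)=0\}$ cover $Y$.
Take a finite subcover, and let $M$ be the intersection of the corresponding ideals $\gen{m_t}$.
Then $M\subseteq N(Y)$, and $x\geq0$ mod $L+M$ by the same reasoning as before.

(b) For elementary $s\in Y$ and $s'\in Y'$ we have $-u\geq0$ mod $\ker s+\ker s'$.
By (a) for $Y'$ with $L=\ker s$, we get $-u\geq0$ mod $\ker s+N(Y')$.
By (a) for $Y$ with $L=N(Y')$, we get $-u\geq0$ mod $N(Y)+N(Y')$.
So this ideal contains $u$.
\end{proof}

\begin{lemma}\label{Bounded}
Let $A\leq B$ be finite subsets of $V$ with an interpolant in $\Q I$.
Suppose that for each $s\in T_k\cap E(I)$, some element of $I$ is an interpolant mod $\ker s$.
Then some element of $I$ is an interpolant mod $N(T_k)$.
\end{lemma}

\begin{proof}
We use induction on $k$.
For $k=0$ we have $N(T_0)=I$, and $0$ will do.
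For $k\geq1$, induction gives $g_0\in I$ that is an interpolant mod $\gen m$ for some $m\in N(T_{k-1})^+$.
The set $Y_0=\{t\in T_k:t(m)=0\}$ is clopen and admissible.

If $t\in T_k\setminus Y_0$, then some elementary summand $s$ of $t$ has $s(m)>0$.
Then $s\notin T_{k-1}$, so $s(u)=k$ and $t=s$.
Thus $T_k\setminus Y_0$ consists of elementary functionals, and all of its closed subsets are admissible.

An interpolant mod $\ker s$ is an interpolant mod $\gen{m'}$ for some $m'\in(\ker s)^+$.
It is therefore an interpolant mod $\ker s'$ for all elementary $s'$ in the clopen neighbourhood $\{\hat m'=0\}$ of $s$.
By compactness, we can partition $T_k\setminus Y_0$ into clopen sets $Y_1,\dots,Y_p$ and find $g_1,\dots,g_p\in I$ such that $g_l$ is an interpolant mod $\ker s$ for all $s\in Y_l$.

By Lemma \ref{Patch} (b) and the Chinese remainder theorem, there is $g\in I$ with $g-g_l\in N(Y_l)$ for $l=0,\dots,p$.
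It is an interpolant mod $\ker s$ for every $s\in T_k\cap E(I)$, and also mod $I$.
Apply Lemma \ref{Patch} (a), with $L=0$, to the elements $g-a$ and $b-g$ for $a\in A$, $b\in B$.
\end{proof}

When there is enough room between the $a_i$ and the $b_j$, the rounding can be repeated with summable errors.

\begin{lemma}\label{Room}
Let $a_i,b_j\in V$ have an interpolant $v\in\Q I$.
Suppose that $\Q I$ has an order unit $e$ such that $2e\leq b_j-a_i$ for all $i,j$, and $s(e)\geq2$ for all $s\in E(I)$.
Then $I$ contains an interpolant.
\end{lemma}

\begin{proof}
Interpolating $\{a_1+e,a_2+e,v-e\}\leq\{b_1-e,b_2-e,v+e\}$ gives $w_0\in\Q I$ with $a_i+e\leq w_0\leq b_j-e$.
We may take the order unit $u$ of $I$ to be an integer multiple of $e$.
Put $E_0=\varnothing$, and for $n\geq1$ put
\[ E_n=\{s\in E(I):s(e)\leq2^{n+1}\}. \]
Each $E_n$ has the form $T_k\cap E(I)$.
We construct $w_n\in\Q I$ such that $\hat w_n$ is integer-valued on $E_n$ and
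\begin{equation}\label{Step}
w_{n-1}-2^{-n-1}e\leq w_n\leq w_{n-1}+2^{-n-1}e.
\end{equation}
Given $w_{n-1}$ and $s\in E_n$, the closed interval with centre $s(w_{n-1})$ and radius $2^{-n-1}s(e)$ contains an integer.
Indeed, its centre is an integer if $s\in E_{n-1}$, and otherwise $s(e)\geq2^n$, so that its radius is at least $1/2$.
So Lemma \ref{Bounded} applies to the two bounds in \eqref{Step}, and Lemma \ref{Basic} (ii) then gives $w_n\in I+\Q N(T_k)$ between them.

On $S(\Q I,e)$, the functions $\hat w_n$ converge uniformly to some $f\in\Aff(I)$ with $\|f-\hat w_0\|\leq1/2$.
Each $s\in E(I)$ lies in $E_n$ for all large $n$, so $f(s)\in\Z$.
By (vi) there is $g\in I$ with $\|\hat g-f\|<1/2$.
Then $e\pm(g-w_0)$ is strictly positive at all states, hence positive, and $g$ is an interpolant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Integral}]
Let $a_i\leq b_j$ in $G$, and let $v\in V$ be an interpolant.
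Put $I_{ij}=\gen{b_j-a_i}$ and $R=\bigcap I_{ij}$.
We have $v-a_i\in\Q I_{ij}$, so the element $c\in G$ of Lemma \ref{CRT} satisfies $v-c\in\Q R$.
After translating by $c$, we have $v\in\Q I$, where $I=\gen r$ and $r\in R^+$.
We may assume that $r\neq0$.
Fix an integer $d\geq1$ with $r\leq d(b_j-a_i)$ for all $i,j$, and put $k=4d$.

Form $T_k$ using the order unit $r$ of $I$.
By Lemmas \ref{Round} (b) and \ref{Bounded}, some element of $I$ is an interpolant mod $N(T_k)$, and we translate again to make it $0$.
By Lemma \ref{Basic} (ii), there is now an interpolant in $\Q I'$, where $I'=\gen{r'}$ and $r'\in N(T_k)^+$.
We may assume that $r'\neq0$.
It remains to check that Lemma \ref{Room} applies to $I'$.

First, $\bar t(r)>k$ for every $t\in E(I')$.
For if $\bar t(r)<\infty$, then by Lemma \ref{Round} (a), $t$ extends to some $s\in E(I)$ with $s(r)=\bar t(r)$.
Since $s(r')>0$, we have $s\notin T_k$, that is, $s(r)>k$.
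By (iv), it follows that $\bar t(r)>k$ for every nonzero integer-valued $t\in(I')^*$.

Choose an integer $d'\geq1$ with $r'\leq d'r$.
The set $\Omega=\{y\in\Q I':0\leq y\leq r\}$ is upward directed and contains $r'/d'$.
The integer-valued $t\in(I')^*$ with $1\leq t(r')\leq kd'$ form a compact set, and each of them exceeds $k$ at some element of $\Omega$.
So there is a single $y\in\Omega$, with $y\geq r'/d'$, at which they all exceed $k$.
Any other $t\in E(I')$ satisfies $t(y)\geq t(r')/d'>k$ as well.

Thus $e=y/(2d)$ is an order unit of $\Q I'$, with $t(e)>2$ for all $t\in E(I')$ and $2e\leq r/d\leq b_j-a_i$.
Lemma \ref{Room} gives an interpolant in $I'\subseteq G$.
\end{proof}

\section{Classification of ordered vector spaces with Riesz interpolation}\label{Vspaces}

Let $\mathbb F$ be a subfield of $\R$.
In an ordered $\mathbb F$-vector space, ideals are subspaces and positive functionals are $\mathbb F$-linear.
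Conditions (iv) and (v) are vacuous, and (vi) holds by Proposition \ref{States} (ii).
Theorems \ref{Rep} and \ref{Main} therefore give the following extension of \cite[Corollary 5.1]{MT} to all dimensions.

\begin{cor}
An ordered $\mathbb F$-vector space has interpolation if and only if it satisfies (i)--(iii) of Theorem \ref{Main}.
Such spaces correspond bijectively to the standard systems that satisfy (i)--(iii) and consist of an $\mathbb F$-vector space, subspaces, and cones of $\mathbb F$-linear functionals.
\end{cor}

In the metrizable case, (iii) can be checked on extreme states, where it becomes the conclusion of \cite[Lemmas 3.4 and 3.5]{MT}.

\begin{prop}\label{Pointwise}
Let $G$ be an unperforated ordered group whose principal ideals have metrizable state spaces, as happens when $G$ is countable.
Then (iii) holds if and only if these state spaces are simplices and, for all nonzero principal ideals $I=\gen u\subseteq J=\gen w$, the map $\rho:t\mapsto t|_I/t(u)$ sends
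\[ X=\{t\in\eb S(J,w):t(u)>0\} \]
injectively into $\eb S(I,u)$.
\end{prop}

\begin{proof}
Assume (iii).
By \eqref{Interval}, $\rho$ takes extreme states to extreme states.
Distinct extreme states have infimum $0$, hence so do their restrictions, and $\rho$ is injective.

For the converse, the Choquet--Meyer theorem identifies $J^*$ and $I^*$ with the cones of finite positive Borel measures on the Polish spaces $\eb S(J,w)$ and $\eb S(I,u)$.
Restriction becomes the map $\mu\mapsto\rho_*(\hat u\,\mu|_X)$.
The continuous injection $\rho$ is a Borel isomorphism of $X$ onto a Borel set, by the Lusin--Souslin theorem.
So this map of measures preserves infima, and its image is downward closed by the Radon--Nikodym theorem.
\end{proof}

\section{Classification of dimension groups}\label{Dgroups}

An isomorphism of standard systems is a group isomorphism that matches the subgroups $S$ and the cones $C_S$.
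From Theorems \ref{Rep} and \ref{Main} we obtain the classification.

\begin{cor}\label{Class}
Isomorphism classes of dimension groups correspond bijectively to isomorphism classes of standard systems satisfying (i)--(vi) of Theorem \ref{Main}.
\end{cor}

The result can also be phrased, as in \cite{MT}, in terms of subgroups of real vector spaces.
Let $W$ be an ordered real vector space with interpolation.
Call a subgroup $G\subseteq W$ \textbf{full} if, for each principal ideal $H$ of $W$, the group $G\cap H$ contains an order unit of $H$ and separates the points of $H^*$.

\begin{cor}\label{Full}
Every dimension group $G$ is a full subgroup of $G\otimes\R$, which has interpolation.
A full subgroup $G$ of any $W$ is a dimension group if and only if it satisfies (iv)--(vi) and
\[ G\cap(H+H')=(G\cap H)+(G\cap H') \]
for all principal ideals $H,H'$ of $W$.
\end{cor}

\begin{proof}
Writing $G$ as an inductive limit of groups $(\Z^r,\N^r)$ shows that $G\otimes\R$ has interpolation and induces the given order on $G$ (cf.\ \cite{HandelmanReal}).
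An element $\sum\lambda_lg_l$, with $\lambda_l>0$ and $g_l\in G^+$, generates the same ideal as $\sum g_l$.
So each principal ideal $H$ is spanned by $G\cap H$ and has an order unit there, and $G$ is full.

Now let $G$ be full in $W$.
Its ideals are the sets $G\cap H$, for $H$ an ideal of $W$, and principal ideals correspond to principal ideals.
Hence the displayed equation is equivalent to (i).
For principal $H$, restriction $H^*\to(G\cap H)^*$ is injective by fullness.
It is surjective because states extend from subgroups containing an order unit \cite[Chapter 4]{Goodearl}.
So $G$ inherits (iii).
It also inherits (ii): if a homomorphism is positive on $G\cap H$ and on $G\cap H'$, then its extensions to $H$ and $H'$ agree on every principal ideal in $H\cap H'$, and so define a positive functional on $H+H'$.
Now apply Theorem \ref{Main}.
\end{proof}

We turn to the problem of recognizing $G$ from $G\otimes\Q$.
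Proposition \ref{Integral} and the necessity in Theorem \ref{Main} solve it in general.

\begin{cor}\label{Qtensor}
An unperforated ordered group $G$ is a dimension group if and only if $G\otimes\Q$ is one, the sum of any two ideals of $G$ is an ideal, and (iv)--(vi) hold.
\end{cor}

The test proposed in \cite[Corollary 6.4 and Question 6.5]{MT} is more local, and consists essentially of (a) and (d) below.
Even in finite rank, (b) and (c) have to be added.
For (c), consider $\Z^2$ with the cone $\{0\}\cup\{x>0,\ y>0\}$; for (b), see the first group in Remark \ref{Independent}.
With this amendment the test works well beyond finite rank.

\begin{thm}\label{Local}
Let $G$ be an unperforated ordered group such that every nonzero quotient of $G$ by an ideal has a minimal nonzero ideal, as is the case under the descending chain condition.
Then $G$ is a dimension group if and only if:
\begin{enumerate}
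\item[(a)] $G\otimes\Q$ is a dimension group;
\item[(b)] the sum of any two ideals is an ideal;
\item[(c)] every simple quotient of an ideal is a dimension group; and
\item[(d)] whenever $I\subsetneq J\subseteq K$ are ideals, $J/I$ is cyclic, $K/I$ has an order unit, and the state of $J/I$ extends positively to $K/I$, the ideal $J/I$ is a direct summand of the ordered group $K/I$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (a)--(c) are necessary by Proposition \ref{Known}.
For (d), which is \cite[Proposition 4.4]{MT}, apply (v) in $G/I$; the kernel of the elementary extension is a complementary ideal.

Conversely, suppose that $a_i\leq b_j$ have no interpolant in $G$.
By Zorn's lemma there is an ideal $P$ that is maximal among those modulo which no element of $G$ is an interpolant.
Our hypotheses pass to $G/P$, so we may assume that $P=0$.
Let $I$ be a minimal nonzero ideal.
Some element of $G$ is an interpolant mod $I$.
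After a translation, Lemma \ref{Basic} (ii) gives an interpolant $v\in\Q I$.

Suppose that $I\cap I_{ij}=0$ for some $i,j$, where $I_{ij}=\gen{b_j-a_i}$.
Since $v-a_i\in\Q I_{ij}$, (b) gives $a_i=h+h'$ with $h\in I$ and $h'\in I_{ij}$.
Then $v-h\in\Q I\cap\Q I_{ij}=0$, so $v\in G$, a contradiction.
Hence $I\subseteq I_{ij}$ for all $i,j$, and $\Q I$ has an order unit $e$ with $2e\leq b_j-a_i$.

If $I$ is not cyclic, then $E(I)$ is empty, and $I$ satisfies (iv) and (vi) by (c).
The proof of Lemma \ref{Room} uses these conditions only for $I$ and does not use (v), so it yields an interpolant in $G$.
If $I$ is cyclic, then its elementary functional has kernel $0$ and satisfies (v), by (d).
The proof of Lemma \ref{Round} needs nothing more, and again we get an interpolant in $G$.
\end{proof}

The amended test fails in general, even under the ascending chain condition.

\begin{example}\label{ACC}
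For an eventually constant rational sequence $x=(x_n)_{n\geq1}$ with limit $x_\infty$, put $\lambda(x)=\sum2^{-n}x_n-x_\infty$.
Let $V=\ker\lambda$, ordered pointwise, and let $G$ consist of the integer sequences in $V$.
Then $V=G\otimes\Q$.
Given $a_i\leq b_j$ in $V$, the pointwise maximum $\alpha$ of the $a_i$ has the same limit as one of them, so $\lambda(\alpha)\geq0$.
Likewise $\lambda(\beta)\leq0$ for the minimum $\beta$ of the $b_j$.
Some rational convex combination of $\alpha$ and $\beta$ lies in $V$, so $V$ has interpolation.

A nonzero $x\in G^+$ has $x_\infty>0$.
So its zero set $F$ is finite, and it generates the ideal $G_F=\{y\in G:y|_F=0\}$.
For any finite $F$, arbitrary integers $x_n$ ($n\in F$) extend to an element of $G$ that is strictly positive off $F$.
To see this, choose an integer $c\geq1$ that dominates them and an index $m$ beyond $F$, put
\[ x_m=c+\sum_{n\in F}2^{m-n}(c-x_n), \]
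and let all other entries be $c$.
It follows that the nonzero ideals are exactly the $G_F$, and that $G/G_F\cong(\Z^F,\N^F)$.
So $G$ satisfies the ascending chain condition and (a)--(d).

The elementary functionals on $G_F$ are the coordinates outside $F$.
The integer-valued functional $x\mapsto x_\infty$ is not a finite sum of coordinates, so (iv) fails and $G$ is not a dimension group.

The other five conditions of Theorem \ref{Main} hold.
Only (vi) needs comment.
The norm of $\Aff(G_F)$ is equivalent on $\Q G_F$ to the supremum norm.
So an element of $\Aff(G_F)$ is given by a convergent sequence that vanishes on $F$ and satisfies $\lambda=0$, and if its entries are integers then it belongs to $G_F$.
\end{example}

Call a proper ideal \textbf{prime} if it is not the intersection of two larger ideals.
One might hope to rescue the test by requiring all prime quotients to be dimension groups, which would exclude Example \ref{ACC}.
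This fails too, even when all prime quotients have finite rank.

\begin{example}\label{Prime}
Let $V$ consist of the pairs $(f,\theta)$ of real functions on $[0,1]$ such that
\begin{itemize}
\item $f$ is continuous and piecewise linear, with rational coefficients and break points;
\item $\theta(x)-\int_0^xf$ is a right-continuous step function, with rational values and jumps at rational points.
\end{itemize}
Declare $(f,\theta)\geq0$ if $f\geq0$ and $\theta$ vanishes wherever $f$ does.
Let $G$ be the subgroup in which all jumps are integers, so that $V=G\otimes\Q$.
We show that $G$ satisfies (a) and (b), and that its prime quotients are dimension groups of rank at most $4$, but that $G$ is not a dimension group.

Let $(f_i,\theta_i)\leq(g_j,\eta_j)$ in $V$.
Put $h=\frac12(\max_i f_i+\min_j g_j)$ and $Z_{ij}=\{f_i=g_j\}$.
On $Z_{ij}$ we have $h=f_i$ and $\theta_i=\eta_j$.
On $Z_{ij}\cap Z_{i'j'}$ we have $f_i=g_{j'}=f_{i'}$, so $\theta_i=\theta_{i'}$.
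Thus we can define $\theta$ on $Z=\bigcup Z_{ij}$ by $\theta|_{Z_{ij}}=\theta_i$.
Then $\theta-\int h$ is a right-continuous rational step function on $Z$, which we extend to $[0,1]$.
Off $Z$ we have $f_i<h<g_j$ for all $i,j$, so $(h,\theta)$ is an interpolant.
This proves (a).

The principal ideals of $G$ are the groups $G_Z=\{(f,\theta)\in G:f=\theta=0\text{ on }Z\}$, where $Z$ is a finite union of closed, possibly degenerate, intervals with rational endpoints.
Given an element of $G_{Z\cap Z'}$, there is an element of $G$ that agrees with it on $Z'$ and vanishes on $Z$.
Indeed, across each gap of $Z\cup Z'$ we can choose $f$ with the required endpoint values and integral, and let $\theta$ have no jump.
So $G_Z+G_{Z'}=G_{Z\cap Z'}$, which proves (b).

If $P$ is a prime ideal, then $\{Z:G_Z\subseteq P\}$ is a prime filter, and its members have exactly one common point $x$.
If $x$ is irrational, then $G/P$ is the group of germs at $x$.
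If $x$ is rational, it is the group of values, of right germs, or of left germs at $x$.
Except in the last case, $G/P=V/\Q P$, which is a dimension group of rank at most $3$.
In the last case $G/P\cong\Q^3\times\Z$, with coordinates $f(x)$, $\theta(x)$, the left slope of $f$ and the jump of $\theta$.
It has a single nontrivial ideal, and its simple subquotients are $\Q^2$ and $\Q\times\Z$, each ordered by the strict sign of the first coordinate.
These are noncyclic dimension groups, so $G/P$ is a dimension group by Theorem \ref{Local}.

On $I=G_{\{0,1\}}$, the functional $t(f,\theta)=\int_0^1f$ is minus the sum of the jumps, so it is integer-valued.
It is strictly positive on $I^+\setminus\{0\}$.
If it were a finite sum of elementary functionals, then the intersection of their kernels would be an ideal with no nonzero positive element, hence zero, and $I$ would have finite rank.
Since $I$ has infinite rank, (iv) fails.
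\end{example}

\begin{remark}\label{Independent}
The six conditions of Theorem \ref{Main} are independent.
Each of the following groups fails the indicated condition and satisfies the other five.
\begin{enumerate}
\item[(i)] $\{(x,y)\in\Z[1/3]^2:x-y\in2\Z[1/3]\}$, ordered coordinatewise.
The sum of the two axes has index $2$.
\item[(ii)] $\Q^3$ with the cone $\{x,z>0\}\cup\{x,y>0,\ z=0\}\cup\{x=y=0,\ z\geq0\}$.
The functional $y$ is positive on both nontrivial ideals, but not on their sum.
\item[(iii)] $\Q^3$ with the cone $\{0\}\cup\{z>\max(|x|,|y|)\}$.
The state space is a square.
\item[(iv)] Example \ref{ACC}.
\item[(v)] $\Z(1,0)+\Q(0,1)+\Q(1,\sqrt2)\subseteq\R^2$, with the cone consisting of $\N(1,0)$ and the elements with $x,y>0$.
The functional $x$ is elementary on the ideal $\Z(1,0)$, but the whole group has no nonzero integer-valued positive functional.
\item[(vi)] The group of sequences generated by the constant $1$ and the sequences $g_n=1/n+\delta_n$, where $\delta_n$ is the indicator of $n$, and a nonzero element is positive if its infimum is strictly positive.
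A state $t$ satisfies $0<t(g_n)\to0$, so no state has cyclic image.
The group is not dense in the convergent sequences, because any two entries of an element differ by an integer.
\end{enumerate}
\end{remark}

\begin{question}
Theorem \ref{Main} needs no countability assumption, but our reduction of (iii) to extreme states does.
Is Proposition \ref{Pointwise} true without metrizability?
\end{question}

\begin{thebibliography}{99}

\bibitem{Edwards}
D.~A. Edwards.
\newblock S\'eparation des fonctions r\'eelles d\'efinies sur un simplexe de Choquet.
\newblock {\em C. R. Acad. Sci. Paris}, 261:2798--2800, 1965.

\bibitem{EHS}
E.~G. Effros, D.~E. Handelman, and C.-L. Shen.
\newblock Dimension groups and their affine representations.
\newblock {\em Amer. J. Math.}, 102:385--407, 1980.

\bibitem{EffrosShen}
E.~G. Effros and C.-L. Shen.
\newblock The geometry of finite rank dimension groups.
\newblock {\em Illinois J. Math.}, 25:27--38, 1981.

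\bibitem{Elliott}
G.~A. Elliott.
\newblock On the classification of inductive limits of sequences of semisimple finite-dimensional algebras.
\newblock {\em J. Algebra}, 38:29--44, 1976.

\bibitem{Fuchs}
L.~Fuchs.
\newblock Riesz groups.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 19:1--34, 1965.

\bibitem{Goodearl}
K.~R. Goodearl.
\newblock {\em Partially ordered abelian groups with interpolation}.
\newblock Mathematical Surveys and Monographs 20, American Mathematical Society, 1986.

\bibitem{GH}
K.~R. Goodearl and D.~E. Handelman.
\newblock Metric completions of partially ordered abelian groups.
\newblock {\em Indiana Univ. Math. J.}, 29:861--895, 1980.

\bibitem{HandelmanExt}
D.~Handelman.
\newblock Extensions for AF $C^*$ algebras and dimension groups.
\newblock {\em Trans. Amer. Math. Soc.}, 271:537--573, 1982.

\bibitem{HandelmanReal}
D.~Handelman.
\newblock Real dimension groups.
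\newblock {\em Canad. Math. Bull.}, 56, 2013. arXiv:1102.2964.

\bibitem{LinNiu}
H.~Lin and Z.~Niu.
\newblock The range of a class of classifiable separable simple amenable $C^*$-algebras.
\newblock {\em Adv. Math.}, 219, 2008. arXiv:0808.3424.

\bibitem{MT}
G.~Maloney and A.~Tikuisis.
\newblock A classification of finite rank dimension groups by their representations in ordered real vector spaces.
\newblock {\em J. Funct. Anal.}, 260, 2011. arXiv:1010.0234.

\bibitem{MR}
M.~Moodie and L.~Robert.
\newblock Cones of traces arising from AF $C^*$-algebras.
\newblock arXiv:2009.09033.

\bibitem{Tikuisis}
A.~Tikuisis.
\newblock Finite dimensional ordered vector spaces with Riesz interpolation and Effros--Shen's unimodularity conjecture.
\newblock {\em J. Aust. Math. Soc.}, 101:277--287, 2016.

\end{thebibliography}
\end{document}
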